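\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Th}{Th}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Pw}{\mathcal P}
\newcommand{\upr}{\upharpoonright}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The strength of extending a dense open filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

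\begin{abstract}
Let $Q$ be the forcing which shoots a club through the singular ordinals below an inaccessible $\kappa$. We prove that if the filter of dense open subsets of $Q$ extends to a $\kappa$-complete ultrafilter, then there is a non-domestic premouse. In particular, $\mathrm{AD}_{\mathbb R}$ is consistent. In extender models we determine exactly when such an ultrafilter exists. The condition lies slightly above a superstrong cardinal.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the large cardinals needed to absorb a distributive forcing into a tree Prikry forcing. Benhamou, Gitik and Hayut \cite{BGH} proved that for a $\sigma$-distributive forcing $\mathbb P$ of size $\kappa$, the algebra $B(\mathbb P)$ is a projection of a tree Prikry forcing with $\kappa$-complete ultrafilters exactly when each of the dense open filters $\D_p(\mathbb P)$ extends to a $\kappa$-complete ultrafilter. Versions for strongly compact and supercompact Prikry forcing appear in \cite{BTW,BG2}.

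For Cohen forcing the extension property is consistent relative to a measurable cardinal. The main test case of \cite{BGH} is the ${<}\kappa$-strategically closed forcing
\[Q=\{p\subseteq\kappa\mid p\text{ is a closed bounded set of singular ordinals}\},\]
ordered by end-extension, and it is our subject as well:
\begin{center}
\emph{What follows if $\D(Q)$ extends to a $\kappa$-complete ultrafilter?}
\end{center}
The lower bound of \cite{BGH} is that either there is an inner model with $o(\lambda)=\lambda^{++}$, or $o^{\mathcal K}(\kappa)>\kappa^+$. Their upper bound is a strong form of superstrength. They conjectured that the lower bound can be improved, and asked whether it reaches $o(\lambda)=\lambda^{++}$. We show that it passes a proper class of Woodin cardinals.

\begin{theorem}\label{main}
Suppose that $\kappa$ is inaccessible and $\D(Q)$ extends to a $\kappa$-complete ultrafilter. Then there is a non-domestic premouse. Hence there is a transitive model of $\mathrm{ZFC}$ with a proper class of Woodin cardinals and a proper class of strong cardinals, and $\mathrm{ZF}+\mathrm{AD}_{\mathbb R}$ is consistent.
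\end{theorem}

The proof uses neither the core model nor a covering lemma at singular cardinals. It rests on the next theorem, which applies to mice all the way up to a superstrong cardinal.

\begin{theorem}\label{mouse}
Let $j\colon V\to M$ be the ultrapower by a $\kappa$-complete ultrafilter extending $\D(Q)$. Let $W$ be a mouse of height $\kappa$ with no superstrong cardinal, and assume $\cf(\kappa^{+j(W)})\geq\kappa$. Then:
\begin{enumerate}
\item $\gamma^{+W}<\gamma^+$ for stationarily many singular cardinals $\gamma<\kappa$.
\item $\kappa$ is a Woodin cardinal in $j(W)$. In particular, $W$ has a Woodin limit of Woodin cardinals.
\end{enumerate}
\end{theorem}

In canonical inner models we get a complete answer.

\begin{theorem}\label{exact}
Suppose that $V=L[E]$ is a Jensen extender model whose levels are mice, and that $\kappa$ is inaccessible. The following are equivalent:
\begin{enumerate}
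\item $\D(Q)$ extends to a $\kappa$-complete ultrafilter.
\item For every ${<}\kappa$-strategically closed $\mathbb P$ of size $\kappa$ and every $p\in\mathbb P$, the filter $\D_p(\mathbb P)$ extends to a $\kappa$-complete ultrafilter.
\item There are an ultrapower $j\colon V\to M$ by a $\kappa$-complete ultrafilter on $\kappa$ and an ordinal $\gamma\in(\kappa,j(\kappa))$, closed under $j(f)$ for all $f\colon\kappa\to\kappa$, such that $\langle j(A)\cap\gamma\mid A\subseteq\kappa\rangle\in M$.
\end{enumerate}
\end{theorem}

We do not obtain an equiconsistency. The consistency strength of (1) is left between a non-domestic premouse and (3) together with GCH.

Several ingredients come from earlier work. The mouse to which we apply Theorem \ref{mouse} is supplied by \cite{ANS,JSSS}. The fine structure in Section \ref{lower} is modelled on the treatment of protomice by Schimmerling and Zeman \cite{SZ}, and Claim \ref{silver} uses Silver's counting argument \cite{Silver}. Singular closure points of $j$ already play a central role in \cite{BGH}. The comparison used for Theorem \ref{exact} is Woodin's weak comparison argument, see \cite{Goldberg}. For the structure of ultrafilters in mice see Schlutzenberg \cite{Schl}, and \cite{Ben,BG}, where a superstrong cardinal is shown to be necessary there for a failure of the Galvin property.

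The paper is organized as follows:
\begin{itemize}
\item Section \ref{prelim} fixes notation and states the results which we quote.
\item Section \ref{implications} lowers the upper bound of \cite{BGH} and proves Theorem \ref{exact}.
\item Section \ref{lower} proves Theorems \ref{mouse} and \ref{main}. It is independent of Section \ref{implications}.
\item Section \ref{problems} lists some questions.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $\kappa$ is inaccessible. We write $\D(\mathbb P)$ for the filter generated by the dense open subsets of $\mathbb P$. The filter $\D_p(\mathbb P)$ is generated by $\D(\mathbb P)$ and the set of conditions stronger than $p$. The \emph{sections} of a set $X\subseteq\nu$ are the sets $\{\beta\mid\langle\alpha,\beta\rangle\in X\}$ for $\alpha<\nu$, where $\langle\cdot,\cdot\rangle$ is G\"odel pairing.

Premice have Jensen's indexing and fine structure, as in \cite{Zeman,SZ}. A \emph{mouse} is a weakly iterable premouse: the countable premice which embed elementarily into it are $(\omega_1,\omega_1+1)$-iterable. This notion is absolute between $V$ and its ultrapowers by $\kappa$-complete ultrafilters. A \emph{level} of a premouse is a proper initial segment, and $o(N)$ is the ordinal height of $N$.

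An extender $F$ with critical point $\mu$ maps subsets of $\mu$ to subsets of $\lambda(F)=i_F(\mu)$. An ordinal $\nu\in(\mu,\lambda(F))$ is a \emph{cutpoint} of $F$ if it is closed under $i_F(f)$ for all $f\colon\mu\to\mu$ in the premouse. The \emph{initial segment condition} says that for such $\nu$ the map $F|\nu\colon A\mapsto F(A)\cap\nu$ belongs to the level whose top extender is $F$. If a mouse $W\models\mathrm{ZFC}$ has no superstrong cardinal, then no extender $F$ on its sequence has $\lambda(F)$ a cardinal of $W$.

Let $N$ be sound with $\rho=\rho_\omega(N)<o(N)$. We say that $N$ \emph{projects to} $\rho$. Let $n(N)$ be the least $n$ with $\rho_{n+1}(N)=\rho$, let $N^*$ be the $n(N)$-th reduct of $N$, and let $p_N$ be the standard parameter of $N^*$. We write $h$ for the uniformly defined $\Sigma_1$ Skolem function, so
\[N^*=\{h^{N^*}(\alpha,p_N)\mid\alpha<\rho\}.\]
For a top segment $s$ of $p_N$, let $\Th_N(s)\subseteq\rho$ code the pairs $(\varphi,\alpha)$ such that $\varphi$ is $\Sigma_1$, $\alpha<\rho$ and $N^*\models\varphi(\alpha,s)$. Then $\Th_N(p_N)\notin N$. By solidity, $\Th_N(s)\in N$ if $s\neq p_N$. A level of a given mouse which projects to $\rho$ is determined by the subsets of $\rho$ which it contains.

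We use the Condensation Lemma (\cite[Section 9.3]{Zeman}, also stated in \cite{SZ}) in the following special case.

\begin{fact}\label{cond}
Let $R$ be a sound mouse, $\nu$ a limit cardinal of $R$, and $H$ a premouse of the same type as $R$ with $\rho_{n+1}(H)=\nu$. Suppose that $\sigma\colon H\to R$ is cardinal preserving and $\Sigma_0^{(n)}$-preserving, and that $\sigma\upr\nu=\mathrm{id}$. Then $H$ is solid and its standard parameter is universal. If $H$ is sound above $\nu$, then $H$ is an initial segment of $R$.
\end{fact}

The general lemma has two more alternatives, both involving an ultrapower. In one of them $H$ is not sound above $\nu$. In the other, $\crit(\sigma)$ indexes an extender of $R$, so that $\crit(\sigma)>\nu$, and $H$ is a level of an ultrapower in which $\crit(\sigma)$ is a cardinal. This is impossible when $\rho_{n+1}(H)=\nu$.

A premouse is \emph{non-domestic} if it has an active initial segment whose critical point $\mu$ is, in that segment, a limit of Woodin cardinals and a limit of ${<}\mu$-strong cardinals.

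\begin{fact}[\cite{ANS,JSSS}]\label{stack}
Assume that there is no non-domestic premouse. Then the model $K^c$ of \cite{JSSS} exists and its levels are mice. Let $W$ be its level of height $\kappa$. The sound mice which end-extend $W$ and project to $\kappa$ are initial segments of one another, and the height of their union has cofinality at least $\kappa$.
\end{fact}

\section{Implications}\label{implications}

Let $j\colon V\to M$ have critical point $\kappa$. A \emph{closure point} of $j$ is an ordinal $\gamma\in(\kappa,j(\kappa))$ such that $j(f)(\alpha)<\gamma$ for all $f\colon\kappa\to\kappa$ and $\alpha<\gamma$. Write $j|\gamma$ for the map $A\mapsto j(A)\cap\gamma$ on $\Pw(\kappa)$.

\begin{definition}
$(*)_\kappa$ is clause (3) of Theorem \ref{exact}: some ultrapower $j\colon V\to M$ by a $\kappa$-complete ultrafilter on $\kappa$ has a closure point $\gamma$ with $j|\gamma\in M$.
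\end{definition}

In this situation $j|\gamma$ witnesses that $\kappa$ is superstrong in $M$. So $(*)_\kappa$ makes $\kappa$ a measurable limit of superstrong cardinals.

\begin{lemma}\label{derived}
Suppose that an arbitrary elementary $j\colon V\to M$ with critical point $\kappa$ has a closure point $\gamma$ with $j|\gamma\in M$. Then the ultrafilter on $V_\kappa$ derived from $j$ and the pair $(\kappa,j|\gamma)$ witnesses $(*)_\kappa$.
\end{lemma}
\begin{proof}
Let $j_0$ be its ultrapower embedding and $k$ the factor map. Then $k$ fixes $\kappa$, and hence every subset of $\kappa$. Both $\gamma$ and $j|\gamma$ are in $\ran(k)$. By elementarity, $\gamma_0=k^{-1}(\gamma)$ is a closure point of $j_0$ and $k^{-1}(j|\gamma)=j_0|\gamma_0$.
\end{proof}

The upper bound in \cite{BGH} is an embedding with ${}^{2^\kappa}j(\kappa)\subseteq M$. For such an embedding, $\sup_f j(f)(\kappa)$ is a closure point as in the lemma, and the derived ultrafilter belongs to $M$. So $(*)_\alpha$ holds for $\alpha=\kappa$ and for many $\alpha<\kappa$. The next proof refines the argument of \cite{BGH} by keeping the play below $\gamma$.

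\begin{prop}\label{upper}
Assume GCH and $(*)_\kappa$. Then $\D_p(\mathbb P)$ extends to a $\kappa$-complete ultrafilter for every ${<}\kappa$-strategically closed $\mathbb P$ of size $\kappa$ and every $p\in\mathbb P$.
\end{prop}
\begin{proof}
Let $j$ and $\gamma$ witness $(*)_\kappa$. We may take $\gamma=\sup_f j(f)(\kappa)$, the least closure point. Then $\gamma>\kappa^+$, and $\cf(\gamma)>\kappa$ since any $\kappa$ functions are eventually dominated by a single one. Assume that the underlying set of $\mathbb P$ is $\kappa$. Fix $\vec\sigma=\langle\sigma_\theta\mid\theta<\kappa\rangle$, where $\sigma_\theta$ is a winning strategy in the game of length $\theta+1$. Let $\langle D_\iota\mid\iota<\kappa^+\rangle\in M$ list the dense open subsets of $\mathbb P$. The sequence $\langle j(D_\iota)\cap\gamma\mid\iota<\kappa^+\rangle$ is also in $M$.

In $M$, play the game of length $\kappa^++1$ on $j(\mathbb P)$, above $p$. The good player follows $j(\vec\sigma)_{\kappa^+}$. At his $\iota$-th turn, the opponent plays the least member of $j(D_\iota)\cap\gamma$ which extends the current condition.

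We check by induction that all moves before stage $\kappa^+$ exist and are below $\gamma$. At such a stage the earlier moves are bounded by some $\alpha\in(\kappa^+,\gamma)$. For $\beta<\kappa$, let $f(\beta)<\kappa$ bound the answers of all $\sigma_\theta$, $\theta\leq\beta$, to positions of length at most $\beta$ with entries below $\beta$. The next move of the good player is below $j(f)(\alpha)<\gamma$. In the same way, every condition below $\gamma$ has an extension in $j(D_\iota)\cap\gamma$.

The last move $p^*$ extends $p$ and lies in every $j(D_\iota)$. So $\{X\subseteq\mathbb P\mid p^*\in j(X)\}$ is the required ultrafilter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Proposition \ref{upper} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is immediate. Assume (1). Let $j\colon V\to M$ be the ultrapower and $a=[\mathrm{id}]$. For a club $C\subseteq\kappa$, the conditions which meet $C$ form a dense open set. So the sets $a\cap j(C)$ are nonempty closed subsets of $\max(a)+1$ with the finite intersection property. By compactness they have a common point. It is a closure point of $j$, and it is singular in $M$.

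Let $N$ be the level of $L[E]$ of height $\kappa^{+3}$, and let $H$ be the transitive collapse of the set of its definable elements. Let $\bar\kappa$ be the collapse of $\kappa$. By elementarity there is an internal ultrapower $\bar j\colon H\to H'$, by a measure on $\bar\kappa$, with a closure point $\bar\gamma$ which is singular in $H'$. By countable completeness $H'$ embeds elementarily into $N$. Hence $H$ and $H'$ can be compared.

Neither last model is a proper initial segment of the other. Otherwise the shorter one, whose main branch does not drop, would have the same theory as $H$. This theory would then be a real of $H$, although every element of $H$ is definable. So there is a common last model $H_\infty$. One main branch does not drop, so $H_\infty$ is sound and neither branch drops. We obtain elementary iteration maps $i_0\colon H\to H_\infty$ and $i_1\colon H'\to H_\infty$. By pointwise definability, $i_0=i_1\circ\bar j$. Thus $\nu=i_1(\bar\gamma)$ is singular in $H_\infty$, lies below $i_0(\bar\kappa)$, and is closed under $i_0(f)$ for all $f\colon\bar\kappa\to\bar\kappa$ in $H$.

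Let $F$ be the first extender used on the branch of $i_0$ with $\lambda(F)\geq\nu$, and let $H_\beta$ be the model to which it is applied. If there is no such $F$, let $H_\beta=H_\infty$. Put $\mu=i_{0\beta}(\bar\kappa)$. As $\nu<i_0(\bar\kappa)$, no earlier extender on the branch has critical point above the current image of $\bar\kappa$. So every element of $H_\beta$ has the form $i_{0\beta}(f)(b)$, where $b\subseteq\mu\cap\nu$ is finite and is not moved by $i_{\beta\infty}$. It follows that
\[i_{\beta\infty}[\mu]\subseteq\nu<i_{\beta\infty}(\mu).\]
Therefore $F$ exists and $\crit(F)=\mu$. Both $\mu$ and $\lambda(F)$ are regular in $H_\infty$, so $\mu<\nu<\lambda(F)$. The same representation shows that $i_F(f)(\alpha)=i_{\beta\infty}(f)(\alpha)<\nu$ for $f\colon\mu\to\mu$ in $H_\beta$ and $\alpha<\nu$. So $\nu$ is a cutpoint of $F$, and $F|\nu\in\Ult(H_\beta,F)$ by the initial segment condition.

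An extender of a normal iteration is close to the model to which it is applied. Since $H_\beta\models\mathrm{ZFC}^-$ and $\Pw(\mu)$ exists in $H_\beta$, the measure derived from $i_F$ and $(\mu,F|\nu)$ belongs to $H_\beta$. By the proof of Lemma \ref{derived} it witnesses $(*)_\mu$ there. By elementarity $(*)_\kappa$ holds in $N$, and hence in $V$.
\end{proof}

\section{Lower bound}\label{lower}

Fix $j\colon V\to M$ and $W$ as in Theorem \ref{mouse}, and let $a=[\mathrm{id}]$. Thus $a$ is a closed set of ordinals which are singular in $M$, and $a\in j(D)$ for every dense open $D\subseteq Q$. Let $S$ be the level of $j(W)$ of height $\kappa^{+j(W)}$, and put $\W=j(S)$. Then $W$, $S$ and $j(W)$ are levels of $\W$. No extender $F$ of $\W$ has $\lambda(F)$ a cardinal of $\W$. We write $J_\alpha$ for the passive initial segment of $\W$ of height $\alpha$.

The proof has three parts. First we ask at which cardinals $\nu$ the subsets of $\nu$ in $\W$ are generated by $j[S]$ and ordinals below $\nu$. We show that wherever this fails, $\W$ has an extender overlapping $\nu$ which reflects all the sets $j(A)$. Next we use $a$ to find a singular $\gamma$ whose successor is computed incorrectly by $\W$. Finally, we show that this produces many such failures below $\gamma$.

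\subsection{Lifting levels}
The next lemma will be applied to three different embeddings.

\begin{lemma}\label{lift}
Let $\nu$ be a limit cardinal of $\W$. Let $\pi\colon N\to R$ be elementary, where $R$ is a level of $\W$, $N$ projects to $\rho$, and $\pi[\rho]\subseteq\nu\leq\pi(\rho)$. If $n(N)=0$ and $N$ has a top extender $F$, assume that $\rho<\lambda(F)$, and that either $\rho\leq\crit(F)$ or $\pi\upr\rho=\mathrm{id}$. Let $q<\pi(\rho)$ and
\[Y=\{\pi(f)(\alpha,q)\mid f\in N^*,\ \dom(f)=\rho\times\rho,\ \alpha<\nu\}.\]
Then $Y\prec_{\Sigma_0}R^*$, and $\pi\colon N^*\to Y$ is cofinal and $\Sigma_1$-elementary. Moreover, there are a level $C$ of $\W$ projecting to $\nu$ and a $\Sigma_1$-elementary $e\colon C^*\to Y$ with $e\upr\nu=\mathrm{id}$, such that:
\begin{enumerate}
\item $\Pw(\nu)\cap C=\{X\cap\nu\mid X\in Y\}$.
\item $\pi(p_N)=e(r)$ for some top segment $r$ of $p_C$.
\item If $q=0$, then $e$ is onto and $r=p_C$.
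\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is \L o\'s's theorem for $\Sigma_0$ formulas. Let $n=n(N)$. Let $H$ be the structure whose $n$-th reduct is the collapse of $Y$, and let $\sigma\colon H\to R$ be the canonical extension of the uncollapse map. So $H$ is the fine ultrapower of $N$ by the part of $\pi$ with support $\nu\cup\{q\}$. As in the usual interpolation lemma \cite{Zeman,SZ}, $\sigma$ is cardinal preserving and $\Sigma_0^{(n)}$-preserving, and $H$ is a premouse of the same type as $R$. The last point needs an argument only when $n=0$ and $N$ is active. In that case our assumptions make the cofinal map $N\to H$ continuous at $\crit(F)^{+N}$ and at $\lambda(F)$. So the top extender of $H$ is total on $H$ and acquires no new cutpoints.

The structure $Y$ is the $\Sigma_1$ hull of $\nu\cup\{q,\pi(p_N)\}$ in an initial segment of $R^*$. This gives $\rho_{n+1}(H)\leq\nu$. It also shows that a bounded subset of $\nu$ which is $\Sigma_1$ over $Y$ belongs to $\W$, and hence to $J_\nu$. So $\rho_{n+1}(H)=\nu$.

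By Fact \ref{cond} the standard parameter of $H$ is universal. Thus the core $C$ of $H$ above $\nu$ has the same subsets of $\nu$ as $H$. By Fact \ref{cond} again, $C$ is an initial segment of $R$. It projects to $\nu$, since $\nu$ is a cardinal of $\W$. Let $e$ be the core map followed by $\sigma$. This gives (1).

Let $r'$ be the image of $p_N$ in $H$. It has solidity witnesses in $H$, because these are preserved upwards by $\Sigma_1$-elementary maps. Together with $\nu$ and the collapse of $q$, which lies below every element of $r'$, it generates the reduct of $H$. The standard parameter is the lexicographically least good parameter, so it has $r'$ as a top segment. If $q=0$ it equals $r'$, and $C=H$. This proves (2) and (3).
\end{proof}

\begin{lemma}\label{hull}
Let $\theta$ be a cardinal of $\W$ and $X\prec J_{\theta^{+\W}}$. If $X\cap\theta$ is a limit cardinal of $\W$, then $X$ collapses to some $J_\varphi$.
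\end{lemma}
\begin{proof}
The levels which project to $\theta$ are cofinal in $X$. Apply Fact \ref{cond} to their preimages under the uncollapse map.
\end{proof}

\subsection{Full cardinals}
Let $\Xi$ be the club of all $\xi\in(\kappa,o(S))$ with $J_\xi\prec S$. For $\xi\in\Xi$, let $N_\xi$ be the least level of height at least $\xi$ which projects to $\kappa$. It has the same subsets of $\kappa$ as $J_\xi$.

\begin{definition}
For a limit cardinal $\nu\in(\kappa,j(\kappa)]$ of $\W$, let
\[\A_\xi(\nu)=\{j(f)(\alpha)\cap\nu\mid f\in J_\xi,\ f\colon\kappa\to\Pw(\kappa),\ \alpha<\nu\},\qquad \A(\nu)=\bigcup_{\xi\in\Xi}\A_\xi(\nu).\]
We call $\nu$ \emph{full} if $\A(\nu)=\Pw(\nu)\cap\W$. An ordinal $\delta\in[\kappa,j(\kappa)]$ is \emph{$\xi$-closed} if it is closed under $j(f)$ for every $f\colon\kappa\to\kappa$ in $J_\xi$. It is \emph{$S$-closed} if it is $\xi$-closed for all $\xi\in\Xi$.
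\end{definition}

The members of $\A(\nu)$ are the sections of the sets $j(A)\cap\nu$, for $A\in\Pw(\kappa)\cap S$.

Apply Lemma \ref{lift} to $j\upr N_\xi$ with $q=0$. This is legitimate, since no extender $F$ of $\W$ has $\lambda(F)=\kappa$. We get a level $C_\xi(\nu)$ projecting to $\nu$, and a $\Sigma_1$-elementary map $k_\xi=e^{-1}\circ j\colon N_\xi^*\to C_\xi(\nu)^*$, such that
\begin{equation}\label{k}
\begin{gathered}
\Pw(\nu)\cap C_\xi(\nu)=\A_\xi(\nu),\qquad k_\xi\upr\kappa=\mathrm{id},\qquad k_\xi(p_{N_\xi})=p_{C_\xi(\nu)},\\
k_\xi(A)\cap\nu=j(A)\cap\nu\quad\text{for }A\in\Pw(\kappa)\cap J_\xi.
\end{gathered}
\end{equation}
So the $\A_\xi(\nu)$ form a continuous chain of initial segments of $\Pw(\nu)\cap\W$ in the order of constructibility. For $\xi<\xi'$, the family $\A_\xi(\nu)$ is the set of sections of a single member of $\A_{\xi'}(\nu)$. In particular the chain is strictly increasing.

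\begin{lemma}\label{key}
Let $\nu\in(\kappa,j(\kappa)]$ be a limit cardinal of $\W$ which is not full. Then:
\begin{enumerate}
\item There is an extender $G$ on the sequence of $\W$, indexed below $\nu^{+\W}$, with $\mu=\crit(G)<\nu<\lambda(G)$, such that
\[G(j(A)\cap\mu)\cap\nu=j(A)\cap\nu\quad\text{for all }A\in\Pw(\kappa)\cap S.\]
\item $\nu$ is not $S$-closed.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop $\nu$ from the notation $\A$, $\A_\xi$, $C_\xi$. Let $P$ be the least level of $\W$ over which a subset of $\nu$ outside $\A$ is definable. Then $P$ projects to $\nu$ and $\Pw(\nu)\cap P=\A$.

\begin{claim}
$n(P)=0$, and $P$ is active with critical point below $\nu$.
\end{claim}
\begin{proof}
Suppose not, and let $A\in\Pw(\kappa)\cap S$. By interleaving $\omega$ times, find a countable $X\prec P$ and $\xi\in\Xi$ with $A\in J_\xi$, such that the sections of the members of $X\cap\Pw(\nu)$ are exactly the members of $\A_\xi$. By our supposition, Lemma \ref{lift} applies to the uncollapse map of $X$, with $q=0$. The level which it produces has $\A_\xi$ as its power set of $\nu$, so it is $C_\xi$. Thus there is a $\Sigma_0$-elementary $e\colon C_\xi^*\to P^*$ with $e\upr\nu=\mathrm{id}$ and $e(p_{C_\xi})=p_P$.

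Write $A=h^{N_\xi^*}(\alpha,p_{N_\xi})$ with $\alpha<\kappa$. Since $\Sigma_1$ statements persist upwards, \eqref{k} gives $e(k_\xi(A))=h^{P^*}(\alpha,p_P)$. Hence $A=h^{P^*}(\alpha,p_P)\cap\kappa$. So every subset of $\kappa$ in $S$ has this form. But $\{\alpha<\kappa\mid\alpha\notin h^{P^*}(\alpha,p_P)\}$ belongs to $\W$, and therefore to $S$. This is a contradiction.
\end{proof}

Let $G$ be the top extender of $P$, $\mu=\crit(G)$ and $\lambda=\lambda(G)$. Since $\nu$ is a cardinal of $\W$, we have $\nu<\lambda$. Write $\mu^+$ for $\mu^{+\W}$, which is below $\nu$, and let $i\colon J_{\mu^+}\to J_{o(P)}$ be the ultrapower map of $G$. Choose $q<\lambda$ such that $p_P$ and the constants of $P$ belong to
\[Z=\{i(f)(\alpha,q)\mid f\in J_{\mu^+},\ \alpha<\nu\}.\]
The set $Z$ is a cofinal elementary substructure of $J_{o(P)}$ which includes $J_{\mu^+}$ and $\ran(i)$. It contains the fragments of $G$, since $G\upr\ran(b)$ is computed from $b$ and $i(b)$ for any $b\colon\mu\to\Pw(\mu)$ in $J_{\mu^+}$. So $Z\prec_{\Sigma_1}P$, and $Z=P$ by soundness.

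For $\vartheta\in(\mu,\mu^+)$ with $J_\vartheta\prec J_{\mu^+}$, let $N'_\vartheta$ be the least level of height at least $\vartheta$ which projects to $\mu$. Apply Lemma \ref{lift} to $i\upr N'_\vartheta$ and $q$. We get a level whose power set of $\nu$ is
\[\mathcal B_\vartheta=\{i(f)(\alpha,q)\cap\nu\mid f\in J_\vartheta,\ \alpha<\nu\}.\]
These families form a continuous chain of initial segments of $\A$, with union $\A$. Each is a proper initial segment, since $P$ enumerates it in length $\nu$. Comparing this chain with that of the $\A_\xi$, we see that $\cf(\mu^+)=\cf(o(S))\geq\kappa$. In particular $\mu\geq\kappa$. Moreover, for club many $\xi$ we have $\A_\xi=\mathcal B_{\vartheta(\xi)}$, where $\vartheta(\xi)$ increases to $\mu^+$.

For such $\xi$, write $N'=N'_{\vartheta(\xi)}$. The level obtained from $N'$ is $C_\xi$. So Lemma \ref{lift} and \eqref{k} give a structure $Y_\xi$, $\Sigma_1$-elementary maps
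\[N_\xi^*\xrightarrow{\ k_\xi\ }C_\xi^*\xrightarrow{\ e_\xi\ }Y_\xi\xleftarrow{\ i\ }(N')^*,\]
and a top segment $s_\xi$ of $p_{N_\xi}$, such that $e_\xi\upr\nu=\mathrm{id}$ and $e_\xi(k_\xi(s_\xi))=i(p_{N'})$.

\begin{claim}
$s_\xi=p_{N_\xi}$ for unboundedly many $\xi$.
\end{claim}
\begin{proof}
Consider $\xi$ of cofinality $\omega$. The $\Sigma_1$ hull of $\kappa\cup\{p_{N_\xi}\}$ in a proper initial segment of $N_\xi^*$ is bounded in $\xi=\kappa^{+N_\xi}$, and these hulls exhaust $\xi$. So the height of $N_\xi^*$ has cofinality $\omega$, and $j$ maps $N_\xi^*$ cofinally into $j(N_\xi)^*$. The copy of $C_\xi^*$ inside $j(N_\xi)^*$ is then a $\Sigma_1$-elementary substructure. Following the maps above, we obtain
\[\Th_{N'}(p_{N'})=j(\Th_{N_\xi}(s_\xi))\cap\mu.\]
If the claim fails, then by solidity $\Th_{N_\xi}(s_\xi)\in J_\xi$ for all large $\xi$ of this kind. By Fodor's lemma, unboundedly many of these theories lie in a single $J_{\xi_0}$. The sets $j(T)\cap\mu$, for $T\in\Pw(\kappa)\cap J_{\xi_0}$, are enumerated in $\W$ in length $\kappa\leq\mu$. So they all lie in one $J_\vartheta$ with $\vartheta<\mu^+$. But $\Th_{N'}(p_{N'})\notin J_{\vartheta(\xi)}$, a contradiction once $\vartheta(\xi)\geq\vartheta$.
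\end{proof}

Fix $\xi$ as in the claim. Every $x\in N_\xi^*$ is $h(\alpha,p_{N_\xi})$ for some $\alpha<\kappa\leq\mu$, and then
\begin{equation}\label{range}
e_\xi(k_\xi(x))=h^{Y_\xi}(\alpha,i(p_{N'}))\in\ran(i).
\end{equation}
Let $A\in\Pw(\kappa)\cap J_\xi$, and write $e_\xi(k_\xi(A))=i(B)$. Then $i(B)\cap\nu=j(A)\cap\nu$ by \eqref{k}. Hence $B\cap\mu=j(A)\cap\mu$, and $G(j(A)\cap\mu)\cap\nu=j(A)\cap\nu$. Since $\xi$ can be arbitrarily large, this proves (1).

For (2), suppose that $\nu$ is $S$-closed. Then $k_\xi(\kappa)=\nu$, so $e_\xi(\nu)\in\ran(i)$ by \eqref{range}. As $\ran(i)$ misses $[\mu,\lambda)$, we get $e_\xi(\nu)\geq\lambda$. Therefore $\ran(e_\xi)\cap\lambda=\nu$. If $f\colon\mu\to\mu$ is in $J_{\vartheta(\xi)}$, then $i(f)=h^{Y_\xi}(\alpha,i(p_{N'}))$ for some $\alpha<\mu$. So $i(f)\in\ran(e_\xi)$, and $\nu$ is closed under $i(f)$. Letting $\xi$ vary, we see that $\nu$ is a cutpoint of $G$. So $G|\nu\in P$. By (1), every member of $\A=\Pw(\nu)\cap P$ is a section of a value of $G|\nu$. Thus $P$ contains a surjection from $\nu$ onto its power set of $\nu$, which is impossible.
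\end{proof}

As a first application we recover the known covering property at $\kappa$; compare \cite{JSSS}.

\begin{corollary}\label{height}
$o(S)=\kappa^+$.
\end{corollary}
\begin{proof}
Otherwise $\cf(o(S))=\kappa$, so $j[o(S)]$ is bounded in $o(\W)$. Then $j(\kappa)$ is $S$-closed and not full, contrary to Lemma \ref{key}.
\end{proof}

\subsection{A failure of covering}
We now bring in the condition $a$. The next lemma gives Theorem \ref{mouse}(1), by elementarity.

\begin{lemma}\label{failure}
For every club $C\subseteq\kappa$ there is a full $\gamma\in j(C)$ which is a singular cardinal of $M$ and satisfies $\gamma^{+\W}<\gamma^{+M}$.
\end{lemma}
\begin{proof}
Since $a$ is closed and $\kappa$ is regular, $a\cap\kappa$ is bounded. Shrink $C$ so that it consists of strong limit cardinals above $\sup(a\cap\kappa)$. Then $g=a\cap j(C)\in M$ is a closed subset of $(\kappa,j(\kappa))$, consisting of singular strong limit cardinals of $M$.

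Say that $p\in Q$ \emph{codes $X$ at} a cardinal $\delta\in p$ if, for some $\iota$, the set $X$ is the $\iota$-th subset of $\delta$ in $W$ and the next element of $p$ after $\delta$ is $\aleph_{\delta+\omega\cdot\iota+\omega}$. For $\delta\in g$, let $x_\delta\in\Pw(\delta)\cap\W$ be the set which $a$ codes at $\delta$ in the sense of $M$, or $\emptyset$ if there is none. The map $\delta\mapsto x_\delta$ is in $M$.

Say that $\xi\in\Xi$ \emph{captures} $\delta\in g$ if either $\delta$ is not $\xi$-closed or $x_\delta\in\A_\xi(\delta)$. This property persists as $\xi$ grows. By Lemma \ref{key}(2), every $\delta\in g$ is captured by some $\xi$.

For $\xi\in\Xi$, use an enumeration of $J_\xi$ in $S$ of length $\kappa$ to find a club $c_\xi\subseteq\kappa$ and a function $\Phi_\xi\colon\kappa\to\Pw(\kappa)$, both in $S$, such that for all $\delta\in g$:
\begin{equation}\label{enum}
\delta\in j(c_\xi)\Rightarrow\delta\text{ is $\xi$-closed},\qquad\A_\xi(\delta)\subseteq\{j(\Phi_\xi)(\alpha)\cap\delta\mid\alpha<\delta\}.
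\end{equation}

\begin{claim}
No $\xi$ captures all the members of $g$.
\end{claim}
\begin{proof}
Let $\Delta=\{\alpha<\kappa\mid\alpha\notin\Phi_\xi(\alpha)\}\in S$. The conditions which code $\Delta\cap\delta$ at some $\delta\in C\cap c_\xi$ form a dense open subset of $Q$. So there is $\delta\in g\cap j(c_\xi)$ with $x_\delta=j(\Delta)\cap\delta$. By \eqref{enum}, $\xi$ does not capture $\delta$.
\end{proof}

Let $\gamma$ be least such that no $\xi$ captures all of $g\cap\gamma$. Since $o(S)=\kappa^+$, the ordinal $\gamma$ is a limit point of $g$ and $\cf^V(\gamma)>\kappa$. In particular $\gamma\in g$. By minimality,
\begin{equation}\label{tail}
\text{no $\xi$ captures a final segment of }g\cap\gamma.
\end{equation}
Hence $\gamma$ is $S$-closed: if $\alpha<\gamma\leq j(f)(\alpha)$ and $f\in J_\xi$, then $\xi$ captures $g\cap(\alpha,\gamma)$. So $\gamma$ is full.

Let $K=J_{\gamma^{+\W}}$. The hull $\{j(f)(\alpha)\mid f\in S,\ \alpha<\gamma\}\prec\W$ meets $j(\kappa)$ in $\gamma$. By Lemma \ref{hull} and fullness, it collapses to $K$. Let $\bar j\colon S\to K$ be the induced elementary map. Then $\bar j(\kappa)=\gamma$, so $\gamma$ is regular in $\W$. For $\delta\in g\cap\gamma$ put
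\[K_\xi(\delta)=\{\bar j(f)(\alpha)\mid f\in J_\xi,\ \alpha<\delta\}\prec K.\]
These models exhaust $K$. If $X\in K_\xi(\delta)$ is a subset of $\gamma$, then $X\cap\delta\in\A_\xi(\delta)$. If $\delta$ is $\xi$-closed, then $K_\xi(\delta)\cap\gamma=\delta$.

To let $M$ see the minimality of $\gamma$, we restate it without mentioning $j$. A \emph{guess at} $\beta$ is a pair $(c,B)\in\W$ such that $c$ is a club in $\beta$, $B\colon\beta\to\Pw(\beta)$, and for every $\delta\in g\cap c$ there is $\alpha<\delta$ with $x_\delta=B(\alpha)\cap\delta$. Let $T\in M$ be the set of $\beta\in g\cap\gamma$ such that either $\beta$ is singular in $\W$ or there is a guess at $\beta$.

\begin{claim}
$T$ contains a club of $V$. Hence $T$ is stationary in $M$.
\end{claim}
\begin{proof}
Suppose first that the $S$-closed ordinals are unbounded in $\gamma$. Those in $g$ then form a club. For such a $\beta$, take $\xi$ which captures $g\cap\beta$. By \eqref{enum}, the set $j(c_\xi)\cap\beta$ and the function $\alpha\mapsto j(\Phi_\xi)(\alpha)\cap\beta$ form a guess at $\beta$.

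Otherwise, let $\beta_0\geq\kappa$ be the largest $S$-closed ordinal below $\gamma$. For $\xi\in\Xi$ let
\[\beta_\xi=\sup\{j(f)(\beta_0)\mid f\in J_\xi,\ f\colon\kappa\to\kappa\}.\]
A single function in $S$ eventually dominates all these $f$, so $\beta_\xi<\gamma$. The sequence is continuous. Its supremum is $S$-closed and above $\beta_0$, so it is $\gamma$. Finally, the displayed set is enumerated in $\W$ in length $\kappa<\beta_\xi$. So each $\beta_\xi$ is singular in $\W$.
\end{proof}

The following claim completes the proof.

\begin{claim}\label{silver}
$\gamma^{+\W}<\gamma^{+M}$.
\end{claim}
\begin{proof}
Suppose not, and work in $M$. For $\beta\in T$ choose $w(\beta)<\beta^+$ such that $J_{w(\beta)}$ contains a witness for $\beta\in T$. Also fix an injection $t_\beta\colon w(\beta)\to\beta$. For $\zeta\in(\gamma,\gamma^+)$ and $\beta<\gamma$, let $X(\beta,\zeta)$ be the Skolem hull of $\beta\cup\{\zeta\}$ in $K$, and let
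\[\varphi_\zeta(\beta)=\otp(X(\beta,\zeta)\cap\zeta).\]
If $\zeta<\zeta'$, then $\zeta\in X(\beta,\zeta')$ for all large $\beta$. For such $\beta$ we have $\varphi_\zeta(\beta)<\varphi_{\zeta'}(\beta)$.

We show that for some $\zeta$, stationarily many $\beta\in T$ satisfy $w(\beta)\leq\varphi_\zeta(\beta)$. Fix a club $d\subseteq\gamma$ of order type $\cf(\gamma)$. If there is no such $\zeta$, then by Fodor's lemma each function $\beta\mapsto t_\beta(\varphi_\zeta(\beta))$ is defined and bounded below $\gamma$ on a stationary subset of $d$. Since $\gamma$ is a singular strong limit, there are only $\gamma$ bounded partial functions from $d$ to $\gamma$. So two of the $\varphi_\zeta$ agree on an unbounded set, a contradiction.

Fix such a $\zeta$. Since $\gamma$ is regular in $\W$, club many $\beta$ satisfy $X(\beta,\zeta)\cap\gamma=\beta$. By Lemma \ref{hull}, for stationarily many $\beta\in T$ the collapse of $X(\beta,\zeta)$ contains a witness for $\beta\in T$. As $\beta$ is regular in this collapse, the witness is a guess. It is the collapse of a pair $(c^\beta,B^\beta)\in X(\beta,\zeta)$, where $c^\beta$ is a club in $\gamma$ and $B^\beta\colon\gamma\to\Pw(\gamma)$. By Fodor's lemma there is $\alpha<\gamma$ such that $(c^\beta,B^\beta)\in X(\alpha,\zeta)$ for unboundedly many $\beta$.

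Return to $V$. Choose $\xi\in\Xi$ and $\delta_0\in g\cap(\alpha,\gamma)$ with $\zeta\in K_\xi(\delta_0)$. Let $\delta\in g\cap(\delta_0,\gamma)$ be $\xi$-closed, and take $\beta>\delta$ as above. Then $(c^\beta,B^\beta)\in K_\xi(\delta)$ and $K_\xi(\delta)\cap\gamma=\delta$. So $\delta\in c^\beta$, and $x_\delta=B^\beta(\iota)\cap\delta$ for some $\iota<\delta$. Since $B^\beta(\iota)\in K_\xi(\delta)$, we get $x_\delta\in\A_\xi(\delta)$. Thus $\xi$ captures $g\cap(\delta_0,\gamma)$, contrary to \eqref{tail}.
\end{proof}
This proves Lemma \ref{failure}.
\end{proof}

\subsection{Extracting Woodin cardinals}

\begin{lemma}\label{cover}
Let $\gamma$ be as in Lemma \ref{failure}. There is $\eta<\gamma$ such that no limit cardinal $\nu\in(\eta,\gamma)$ of $M$ with $\nu^{+\W}=\nu^{+M}$ is full.
\end{lemma}
\begin{proof}
Let $\tau=\gamma^{+\W}$ and $\eta=\cf^M(\tau)$. Since $\tau<\gamma^{+M}$ and $\gamma$ is singular in $M$, we have $\eta<\gamma$. Fix a club $d\subseteq\tau$ in $M$ of order type $\eta$. By fullness, the order types of the families $\A_\xi(\gamma)$ form a club in $\tau$ of order type $\kappa^+$. So $\eta>\kappa$, and unboundedly many of these order types lie in $d$.

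Let $Z\in M$ consist of all sets $h^{C^*}(\alpha,p_C)\cap\gamma$, where $\alpha<\kappa$ and $C$ is a level projecting to $\gamma$ with $\otp(\Pw(\gamma)\cap C)\in d$. Then $|Z|^M\leq\eta$. By \eqref{k},
\[j(A)\cap\gamma\in Z\quad\text{for every }A\in\Pw(\kappa)\cap S.\]
For $\nu$ as in the statement, every member of $\A(\nu)$ is therefore a section of $X\cap\nu$ for some $X\in Z$. In $M$ there are at most $\nu$ such sections, whereas $\Pw(\nu)\cap\W$ has size $\nu^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mouse}(2)]
Let $A\in\Pw(\kappa)\cap S$. It suffices to find $\mu<\kappa$ such that for every $\nu<\kappa$ there is an extender $G$ on the sequence of $W$ with
\[\crit(G)=\mu,\qquad\lambda(G)>\nu,\qquad G(A\cap\mu)\cap\nu=A\cap\nu.\]
Suppose that there is no such $\mu$. Choose $s\colon\kappa\to\kappa$ such that for each $\mu$ there is no such $G$ when $\nu\geq s(\mu)$. Let $\Sigma$ be the set of limit cardinals $\nu<\kappa$ which are closed under $s$ and satisfy $\nu^{+W}=\nu^+$. By Corollary \ref{height}, $\kappa\in j(\Sigma)$. So $\Sigma$ is unbounded in $\kappa$.

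Apply Lemma \ref{failure} to the club of limit points of $\Sigma$, obtaining $\gamma$. Let $\eta$ be given by Lemma \ref{cover}, and pick $\nu\in j(\Sigma)\cap(\eta,\gamma)$. Then $\nu$ is not full. Lemma \ref{key} gives an extender $G$ on the sequence of $j(W)$ with $\mu=\crit(G)<\nu<\lambda(G)$ and $G(j(A)\cap\mu)\cap\nu=j(A)\cap\nu$. But $j(s)(\mu)<\nu$, a contradiction.

So $\kappa$ is Woodin in $j(W)$. By reflection, the Woodin cardinals of $W$ are unbounded in $\kappa$. Thus $\kappa$ is a Woodin limit of Woodin cardinals in $j(W)$, and this reflects to $W$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is no non-domestic premouse. Let $W$ be as in Fact \ref{stack}, and let $j$ be the ultrapower by an ultrafilter extending $\D(Q)$. Then $W$ has no superstrong cardinal.

Let $N$ be a sound mouse which end-extends $W$ and projects to $\kappa$. By Fact \ref{cond} applied to $j\upr N$, it is an initial segment of $j(N)$, and hence a level of $j(W)$. Conversely, every level of $j(W)$ above $W$ which projects to $\kappa$ is such a mouse. So the union in Fact \ref{stack} has height $\kappa^{+j(W)}$, and Theorem \ref{mouse} applies.

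Thus $\kappa$ is a Woodin limit of Woodin cardinals in $j(W)$, as witnessed by extenders on the sequence of $W$. The common limits of Woodin cardinals and ${<}\kappa$-strong cardinals of $W$ form a club in $\kappa$ which belongs to $j(W)$. This club contains the critical point of such an extender. So $W$ is non-domestic, a contradiction.

Finally, let $\mu$ be the critical point which witnesses that some premouse is non-domestic. Its level of height $\mu$ is a model of ZFC with a proper class of Woodin cardinals and a proper class of strong cardinals. Also $\mu$ is a limit of Woodin cardinals and of ${<}\mu$-strong cardinals in a model of ZFC. By a theorem of Woodin this gives the consistency of $\mathrm{ZF}+\mathrm{AD}_{\mathbb R}$; see \cite{Steel}.
\end{proof}

\section{Open Problems}\label{problems}

Theorem \ref{exact} suggests what the exact answer should be.

\begin{question}
Is the existence of a $\kappa$-complete ultrafilter extending $\D(Q)$ equiconsistent with $\exists\kappa\,(*)_\kappa$?
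\end{question}

Two obstacles remain. The first is iterability. Domesticity entered the proof only through Fact \ref{stack}, and any mouse satisfying the hypotheses of Theorem \ref{mouse} yields a Woodin limit of Woodin cardinals. However, Larson and Sargsyan \cite{LS} showed that the $K^c$ construction of \cite{JSSS} can fail to converge. The second obstacle is covering. By Theorem \ref{mouse}(1), a mouse with the stated covering property at $\kappa$ which computes successors of singular cardinals correctly must have a superstrong cardinal. We do not know how to prove this much covering for $K^c$.

\begin{question}
Suppose that $K^c$ exists and that $\D(Q)$ extends to a $\kappa$-complete ultrafilter. Is there a mouse with a superstrong extender?
\end{question}

Theorem \ref{exact} covers only the ${<}\kappa$-strategically closed forcings.

\begin{question}
In an extender model, for which $\kappa$ does $\D_p(\mathbb P)$ extend to a $\kappa$-complete ultrafilter for every $\kappa$-distributive $\mathbb P$ of size $\kappa$ and every $p\in\mathbb P$?
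\end{question}

\end{document}
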